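# Relational Graph Theories and the ω-Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the λ-theories induced by relational graph models. Every non-extensional model induces the theory $\mathcal B$ of Böhm trees. The extensional models induce exactly the consistent λ-theories that contain $\mathcal B$ and are closed under the ω-rule. We prove the analogous result for inequational theories. We also show that every extensional model is fully abstract for an observational preorder, and for each of these preorders we characterize its fully abstract models. The known characterizations for $\mathcal H^+$ and $\mathcal H^*$ are the bottom and top cases, in a lattice of cardinality $2^{\aleph_0}$. These results solve both problems left open by Breuvart, Manzonetto and Ruoppolo.

## Introduction

A model of the untyped λ-calculus induces a λ-theory, consisting of the equations that it validates. An ordered model also induces an inequational theory. A basic question about a class of models is which theories its members induce.

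We answer this question for the *relational graph models* (rgm's) of Manzonetto and Ruoppolo [10]. They live in the relational semantics of linear logic [7], and can be presented as non-idempotent intersection type systems. Breuvart, Manzonetto and Ruoppolo [5] proved that the least λ-theory of an rgm is $\mathcal B$, which equates terms with the same Böhm tree, and they identified the least inequational theory $\sqsubseteq_{\mathsf r}$. Their main theorems concern the observational equivalences $\mathcal H^+$ and $\mathcal H^*$, whose observables are the β-normal forms and the head normal forms respectively. An rgm induces $\mathcal H^+$ exactly when it is extensional and *λ-König*, and $\mathcal H^*$ exactly when it is extensional and *hyperimmune*.

Their article ends with two problems. The first asks whether all extensional rgm's satisfy the *ω-rule*, which infers $M=N$ from the equations $MA=NA$ for all closed $A$. The second asks whether all λ-theories between $\mathcal H^+$ and $\mathcal H^*$ are induced by rgm's and, if not, which ones are.

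### The Classification

The ω-rule turns out to answer the second problem as well as the first. Our main result is the following (Theorem 5.2).

> A λ-theory is induced by an rgm if and only if either it is $\mathcal B$, or it is consistent, contains $\mathcal B$ and satisfies the ω-rule. The same holds for inequational theories, with $\sqsubseteq_{\mathsf r}$ in place of $\mathcal B$.

The second alternative occurs precisely for the extensional models. We deduce that the interval $[\mathcal H^+,\mathcal H^*]$ contains $2^{\aleph_0}$ theories that are induced by rgm's, and $2^{\aleph_0}$ that are not.

### Full Abstraction for Every Extensional Model

Each finitely branching recursive tree $T$ determines a possibly infinite η-expansion $\mathbf J_T$ of the identity. Write $\Pi(T)$ for the set of infinite paths of $T$. Call $U\subseteq\mathbb N^{\mathbb N}$ a *region* if it is a union of such sets $\Pi(T)$ and is invariant under adding and deleting finite prefixes.

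We show that the theories of extensional rgm's form a lattice isomorphic to the lattice of regions. The region $U$ corresponds to the observational theory whose observables are the $\mathbf J_T$ with $\Pi(T)\subseteq U$. An extensional rgm is fully abstract for this theory exactly when the trees for which it has no *witness*, in the sense of [5], are those with $\Pi(T)\subseteq U$ (Theorem 5.1). For the empty region this is the λ-König condition, and for the largest region it is hyperimmunity.

The proof reduces every theory in question to the family of trees $T$ for which it equates $\mathbf J_T$ with the identity. The central step is a Baire category argument. It shows that, under the ω-rule, membership in this family is determined one infinite path at a time. A model can then be built from the paths that the family misses.

### Related Works

The ω-rule was known to hold in $\mathcal H^*$ [1, §17.2] and in $\mathcal H^+$ [4, 8]. Intrigila, Manzonetto and Polonsky [8] refuted a conjecture of Sallé by proving that $\mathcal H^+$ is the *least* extension of $\mathcal B$ closed under the ω-rule. Here we describe all such extensions. Section 4.1 generalizes two of their ideas from finite to arbitrary recursive η-expansions: collapsing two streams by the ω-rule, and rebuilding an η-supremum from a stream.

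Our separation theorem uses Böhm's technique [2], [1, §10.3]. It refines the Morris separation of [4, 8] by controlling which tree is extracted. The models of Section 4.3 follow the pattern of Breuvart's examples of K-models [3]. That all non-extensional rgm's induce $\sqsubseteq_{\mathsf r}$ is asserted without proof in [5, §5.2]. We prove it by adapting the argument given there for a free model with infinitely many atoms. More recent work has given an operational account of $\sqsubseteq_{\mathsf r}$ [9], and has studied infinite η-expansions as the idempotents of an inverse monoid [6].

### Outline

Section 1 fixes notation and states the results that we import. Section 2 introduces a way of comparing Böhm trees and proves the separation theorem. Section 3 computes the theory of an arbitrary rgm. Section 4 analyses the theories closed under the ω-rule and constructs models for them. Section 5 contains the classification and its consequences.

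## 1. Preliminaries

### 1.1. Sequences and Trees

A *tree* is a non-empty prefix-closed set $T\subseteq\mathbb N^{<\omega}$ in which the children of each node $\sigma$ are $\sigma0,\dots,\sigma(k-1)$, for some $k=T(\sigma)\in\mathbb N$. It is *recursive* if $\sigma\mapsto T(\sigma)$ is computable on $T$. The root is $\varepsilon$, the *trivial* tree is $\{\varepsilon\}$, and the subtree at $\sigma\in T$ is $T|\sigma=\{\tau:\sigma\tau\in T\}$. We write $\Pi(T)$ for the set of $f\in\mathbb N^{\mathbb N}$ all of whose finite prefixes lie in $T$.

For $f\in\mathbb N^{\mathbb N}$, let $f^+$ be its tail $k\mapsto f(k+1)$, and let $n{\cdot}f$ be the sequence with first element $n$ and tail $f$. A set $X\subseteq\mathbb N^{\mathbb N}$ is *invariant* if $f\in X\Leftrightarrow f^+\in X$ for all $f$. A *region* is an invariant set that is a union of sets $\Pi(T)$ with $T$ recursive.

### 1.2. The Lambda Calculus

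We follow [1]. We use $\mathbf I=\lambda x.x$, $\mathbf K=\lambda xy.x$, $\mathbf F=\lambda xy.y$, $\Omega=(\lambda x.xx)(\lambda x.xx)$, the Church numerals $\mathbf c_n$, and pairs $\langle M,N\rangle=\lambda w.wMN$. The tuplers and selectors are
$$\mathbf P_n=\lambda u_1\dots u_nw.\,wu_1\cdots u_n,\qquad \mathbf S^n_j=\lambda u_1\dots u_n.\,u_j .$$
The term $M\Omega^{\sim n}$ is $M$ applied to $n$ copies of $\Omega$. A term is *solvable* if it has a head normal form (hnf). By "the" hnf we mean the one reached by head reduction. The Böhm tree of $M$ is $\mathrm{BT}(M)$.

We need two classical definability results.

* A Böhm-like tree that has finitely many free variables, and whose non-$\bot$ part is partial computable, is the Böhm tree of a λ-term [1, Thm. 10.1.23].
* For every computable sequence $(A_n)$ of closed terms, there is a closed $A$ with $A\mathbf c_n=_\beta A_n$ for all $n$ [1, §8.2].

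An *inequational theory* is a context closed preorder on λ-terms containing $=_\beta$. A *λ-theory* is a symmetric inequational theory. A theory is *consistent* if it does not contain all pairs. We write $\mathcal B\eta$ for the λ-theory generated by $\mathcal B$ and η-conversion. A theory $\mathcal T$ *satisfies the ω-rule* if, for all $M,N$,
$$(MA\sqsubseteq_{\mathcal T}NA\text{ for all closed }A)\ \Longrightarrow\ M\sqsubseteq_{\mathcal T}N .$$
Such a theory contains η-conversion, since $(\lambda x.Mx)A=_\beta MA$ when $x$ is not free in $M$.

Let $\mathcal O$ be a set of terms closed under $=_\beta$. The *observational preorder* $M\sqsubseteq^{\mathcal O}N$ holds if $C[M]\in\mathcal O$ implies $C[N]\in\mathcal O$ for every context $C[-]$.

From an index of a recursive tree $T$ one computes, by the fixed point construction of [5, §2.2], a closed term $\mathbf J_T$ such that
$$\mathbf J_T=_{\mathcal B}\lambda xz_0\dots z_{m-1}.\,x(\mathbf J_{T|0}z_0)\cdots(\mathbf J_{T|m-1}z_{m-1}),\qquad m=T(\varepsilon). \tag{1}$$

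Finally, $M\sqsubseteq_{\mathsf r}N$ means that $\mathrm{BT}(M)$ is obtained from a possibly infinite η-expansion of $\mathrm{BT}(N)$ by replacing some subtrees with $\bot$ [5, §5.1]. Remark 2.2 below unfolds this definition.

### 1.3. Relational Graph Models

An *rgm* $\mathcal D=(D,i)$ consists of an infinite set $D$ and an injection $i:\mathcal M_{\mathrm f}(D)\times D\to D$, where $\mathcal M_{\mathrm f}(D)$ is the set of finite multisets over $D$. It is *extensional* if $i$ is bijective. We write $a\to\alpha$ for $i(a,\alpha)$, and $[\,]^k\to\alpha$ for $\alpha$ preceded by $k$ empty multisets.

An *environment* is a finitely supported map from variables to $\mathcal M_{\mathrm f}(D)$. Environments are added pointwise. The interpretation $[\![M]\!]$ is the set of pairs $(\Gamma,\alpha)$ such that $\Gamma\vdash M:\alpha$ is derivable by the rules
$$\frac{}{x:[\alpha]\vdash x:\alpha}\qquad
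\frac{\Gamma,x:a\vdash M:\alpha}{\Gamma\vdash\lambda x.M:a\to\alpha}\qquad
\frac{\Gamma_0\vdash M:[\beta_1,\dots,\beta_n]\to\alpha\quad(\Gamma_j\vdash N:\beta_j)_{1\le j\le n}}{\Gamma_0+\dots+\Gamma_n\vdash MN:\alpha}.$$
We write $\mathcal D\models M\sqsubseteq N$ if $[\![M]\!]\subseteq[\![N]\!]$. This relation is $\mathrm{Th}_\sqsubseteq(\mathcal D)$, and the associated equivalence is $\mathrm{Th}(\mathcal D)$.

An element $\alpha\in D$ *follows* $f\in\mathbb N^{\mathbb N}$ if there is a sequence $\alpha=\alpha_0,\alpha_1,\dots$ in which each $\alpha_n$ has the form $a_0\to\dots\to a_{f(n)}\to\beta$ with $\alpha_{n+1}\in a_{f(n)}$. We set
$$X_{\mathcal D}=\{f:\text{some }\alpha\in D\text{ follows }f\},\qquad
\mathcal F_{\mathcal D}=\{T\text{ recursive}:\Pi(T)\cap X_{\mathcal D}=\emptyset\}.$$
An element that follows a path of $T$ is called a *witness* for $T$ in [5]. The model is *λ-König* if $\mathcal F_{\mathcal D}$ contains only finite trees, and *hyperimmune* if it contains all recursive trees.

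**Theorem 1.1** ([5, §§3–6]). *Let $\mathcal D$ be an rgm.*

1. *$\mathrm{Th}_\sqsubseteq(\mathcal D)$ is an inequational theory containing $\sqsubseteq_{\mathsf r}$, and hence $\mathcal B$. It contains η-conversion if and only if $\mathcal D$ is extensional.*
2. *$[\![M]\!]$ is the union of the sets $[\![t]\!]$, where $t$ ranges over the finite approximants of $\mathrm{BT}(M)$. Unsolvable terms have empty interpretation.*
3. *If $\mathcal D$ is extensional and $T$ is recursive, then $\mathcal D\models\mathbf I\sqsubseteq\mathbf J_T$ if and only if $T\in\mathcal F_{\mathcal D}$.*

In item 2 we read $\bot$ as $\Omega$, so approximants are λ-terms. Item 3 is the characterization of witnesses in [5, §6.1] when $T$ is infinite, and follows from η-conversion when $T$ is finite.

## 2. Comparing Böhm Trees

We explore two Böhm trees in parallel and record where the second is more η-expanded than the first. We then show that a context can extract these differences.

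### 2.1. Descendants and Gaps

**Definition 2.1.** Let $M,N$ be solvable, and let $x_1,x_2,\dots$ be distinct variables free in neither term. Write their hnf's as
$$\lambda x_1\dots x_n.\,yM_1\cdots M_k\qquad\text{and}\qquad\lambda x_1\dots x_{n'}.\,y'N_1\cdots N_{k'} .$$
The pair $(M,N)$ is *matched* if $y=y'$ and $k-n=k'-n'$. In that case put $p=\max(n,n')$ and $q=k+p-n$. Extend both lists of arguments to length $q$ by setting $M_{k+l}=x_{n+l}$ and $N_{k'+l}=x_{n'+l}$, so that
$$Mx_1\cdots x_p=_\beta yM_1\cdots M_q,\qquad Nx_1\cdots x_p=_\beta yN_1\cdots N_q. \tag{2}$$
The pairs $(M_j,N_j)$, for $1\le j\le q$, are the *children* of $(M,N)$. A pair with an unsolvable component is not matched, and a pair that is not matched has no children.

The *descendants* of a pair are the pairs reached from it by zero or more child steps. A pair is *compatible* if each of its descendants with solvable first component is matched.

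We keep the notation $n,n',k,k',p,q,y$ whenever we discuss a pair. Up to the choice of fresh names, these notions depend only on Böhm trees. The descendants of $(N,M)$ are the mirror images of those of $(M,N)$.

**Remark 2.2.** Call a pair *bad* if its first component is solvable and either it is not matched or $n<n'$. Then $M\sqsubseteq_{\mathsf r}N$ if and only if $(M,N)$ has no bad descendant.

Indeed, a pair in $\sqsubseteq_{\mathsf r}$ is not bad, and its children are again in $\sqsubseteq_{\mathsf r}$. Conversely, suppose that no descendant is bad. Replace each $\bot$ of $\mathrm{BT}(M)$ by the Böhm tree of the second component of the descendant at that position. The result is the required η-expansion of $\mathrm{BT}(N)$.

In particular, $\Omega\sqsubseteq_{\mathsf r}N$ for all $N$, $\mathbf J_T\sqsubseteq_{\mathsf r}\mathbf I$ for all recursive $T$, and the equivalence associated with $\sqsubseteq_{\mathsf r}$ is $\mathcal B$.

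**Lemma 2.3.** *Let $z$ be a variable and let $(z,Q)$ be compatible. Then the underlying tree $T$ of $\mathrm{BT}(Q)$ is recursive, an index for it is computable from $Q$, and $Q=_{\mathcal B}\mathbf J_Tz$.*

*Proof.* Since $(z,Q)$ is matched, the hnf of $Q$ has the form $\lambda x_1\dots x_m.zQ_1\cdots Q_m$. The children $(x_l,Q_l)$ are again compatible, so the same description applies at every node. Thus all the head reductions needed to compute $T$ terminate. The equality follows from (1) by coinduction. ∎

**Definition 2.4.** Let $(M,N)$ be compatible. If $(P,Q)$ is a descendant of $(M,N)$ and $P$ is β-convertible to a variable, the underlying tree of $\mathrm{BT}(Q)$ is called a *gap* of $(M,N)$.

For a family $\mathcal F$ of recursive trees, we write $M\preceq_{\mathcal F}N$ if $(M,N)$ is compatible and all its gaps belong to $\mathcal F$.

If $M\preceq_{\mathcal F}N$, then every descendant of $(M,N)$ is also in $\preceq_{\mathcal F}$.

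**Definition 2.5.** A family $\mathcal F$ of recursive trees is *stable* if, for every recursive $T$,
$$T\in\mathcal F\iff T|j\in\mathcal F\text{ for all }j<T(\varepsilon).$$
For an inequational theory $\mathcal T$ we set $\mathcal F(\mathcal T)=\{T\text{ recursive}:\mathbf I\sqsubseteq_{\mathcal T}\mathbf J_T\}$.

A stable family contains all finite trees and is closed under $T\mapsto T|\sigma$.

**Lemma 2.6.** *If $\mathcal T\supseteq\mathcal B\eta$, then $\mathcal F(\mathcal T)$ is stable.*

*Proof.* Let $m=T(\varepsilon)$. If every $T|j$ belongs to $\mathcal F(\mathcal T)$, then (1) gives $\mathbf I=_\eta\lambda x\vec z.xz_0\cdots z_{m-1}\sqsubseteq_{\mathcal T}\mathbf J_T$. Conversely, apply both sides of $\mathbf I\sqsubseteq_{\mathcal T}\mathbf J_T$ to $\mathbf S^m_{j+1},z_0,\dots,z_{m-1}$. This gives $z_j\sqsubseteq_{\mathcal T}\mathbf J_{T|j}z_j$, and we conclude by abstracting $z_j$. ∎

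### 2.2. The Separation Theorem

**Theorem 2.7 (Separation).** *Let $\mathcal F$ be stable and suppose that $M\not\preceq_{\mathcal F}N$. There is a context $C[-]$ such that $C[M]=_{\mathcal B\eta}\mathbf I$ and*
$$C[N]=_{\mathcal B\eta}\Omega\qquad\text{or}\qquad C[N]=_{\mathcal B\eta}\mathbf J_S\ \text{ for some recursive }S\notin\mathcal F .$$
*If $M$ and $N$ are closed, one can take $C[-]=G([-]A)$ with $G$ and $A$ closed.*

*Proof.* A chain of $d\ge0$ child steps leads from $(M,N)$ to a pair $(P,Q)$ such that either

* (a) $P$ is solvable and $(P,Q)$ is not matched, or
* (b) $P=_\beta z$ and $Q=_{\mathcal B}\mathbf J_Tz$, for a variable $z$ and a recursive $T\notin\mathcal F$.

Given a map $\nu$ from variables to $\mathbb N$, let $L^\nu$ be the closed term obtained from $L$ by substituting $\mathbf P_{\nu(x)}$ for each free variable $x$. Consider a matched pair $(M',N')$ and its $j$-th child. If $\nu(y)\ge q$, then (2) gives
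$$(M')^\nu\,x_1^\nu\cdots x_p^\nu\;\Omega^{\sim(\nu(y)-q)}\;\mathbf S^{\nu(y)}_j=_\beta(M'_j)^\nu ,$$
and the same arguments send $(N')^\nu$ to $(N'_j)^\nu$. So, whenever all values of $\nu$ are large enough, there is a sequence $\vec B$ of closed terms, non-empty if $d>0$, with
$$M^\nu\vec B=_\beta P^\nu,\qquad N^\nu\vec B=_\beta Q^\nu .$$
The substitution is performed by the context $(\lambda\vec w.[-])\vec w^{\,\nu}$, where $\vec w$ lists the free variables of $M$ and $N$. It remains to separate $P^\nu$ from $Q^\nu$.

*Case (a).* Suppose first that $Q$ is solvable. For a sufficiently long list $\vec x$ of fresh variables we have
$$P\vec x=_\beta yP_1\cdots P_q,\qquad Q\vec x=_\beta y'Q_1\cdots Q_{q'},\qquad(y,q)\ne(y',q').$$
Choose $\nu$ large, and such that $r=\nu(y)-q$ and $r'=\nu(y')-q'$ are distinct natural numbers. They are automatically distinct if $y=y'$; otherwise we can increase $\nu(y)$.

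Let $\vec E$ be a sequence of $s=\max(r,r')+1$ terms. All of them are $\Omega$, except the $(r+1)$-th, which is $\lambda v_1\dots v_t.\mathbf I$ with $t=\nu(y)+s-r-1$. In $P^\nu\vec x^{\,\nu}\vec E$, the tupler brings $E_{r+1}$ to head position with $t$ arguments, so this term reduces to $\mathbf I$. In $Q^\nu\vec x^{\,\nu}\vec E$, it brings $E_{r'+1}=\Omega$ to head position, so this term is unsolvable.

If $Q$ is unsolvable, use the same construction with $s=r+1$. Unsolvability is preserved by substitution and by application to arguments.

*Case (b).* By stability, there is $j<T(\varepsilon)$ with $T|j\notin\mathcal F$. Choose $\nu$ large, with $h=\nu(z)\ge T(\varepsilon)$. Then $P^\nu=_\beta\mathbf P_h$ and $Q^\nu=_{\mathcal B}\mathbf J_T\mathbf P_h$. By (1), the context
$$\lambda v.\,[-]\,\Omega^{\sim j}\,v\,\Omega^{\sim(h-j-1)}\,\mathbf S^h_{j+1}$$
sends these terms to $\mathbf I$ and $\mathbf J_{T|j}$ respectively, up to $\mathcal B\eta$.

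Finally, let $M,N$ be closed, so that $\vec w$ is empty. In case (a), $\vec E$ is non-empty. In case (b), $\vec B$ is non-empty, because a closed term is not convertible to a variable and hence $d>0$. In both cases the context begins by applying the hole to a closed term $A$, and the rest of the context can be expressed by a closed term $G$. ∎

**Corollary 2.8.** *Let $\mathcal T\supseteq\mathcal B\eta$ be an inequational theory with $\mathbf I\not\sqsubseteq_{\mathcal T}\Omega$. Each of the following conditions implies $M\preceq_{\mathcal F(\mathcal T)}N$:*

1. *$M\sqsubseteq_{\mathcal T}N$;*
2. *$M,N$ are closed and $MA\sqsubseteq_{\mathcal T}NA$ for every closed $A$.*

*Proof.* Otherwise, Lemma 2.6 and Theorem 2.7 would give $\mathbf I\sqsubseteq_{\mathcal T}\Omega$, or $\mathbf I\sqsubseteq_{\mathcal T}\mathbf J_S$ with $S\notin\mathcal F(\mathcal T)$. ∎

## 3. The Theory of a Relational Graph Model

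In this section we compute the inequational theory of an arbitrary rgm.

### 3.1. Extensional Models

For a family $\mathcal F$ of recursive trees, let $\mathcal O(\mathcal F)$ be the set of terms $L$ such that $Lx=_{\mathcal B}\mathbf J_Tx$ for some $T\in\mathcal F$, where $x$ is fresh.

**Theorem 3.1.** *Let $\mathcal D$ be an extensional rgm and let $\mathcal F=\mathcal F_{\mathcal D}$. The following are equivalent:*

1. $\mathcal D\models M\sqsubseteq N$;
2. $M\preceq_{\mathcal F}N$;
3. $M\sqsubseteq^{\mathcal O(\mathcal F)}N$.

*Proof.* By Theorem 1.1, the theory $\mathcal T=\mathrm{Th}_\sqsubseteq(\mathcal D)$ satisfies the hypotheses of Corollary 2.8, and $\mathcal F(\mathcal T)=\mathcal F$. This proves (1 ⇒ 2) and shows that $\mathcal F$ is stable.

(2 ⇒ 1) By Theorem 1.1(2), it suffices to prove $\mathcal D\models t\sqsubseteq N$ whenever $M\preceq_{\mathcal F}N$ and $t$ is a finite approximant of $M$. We use induction on $t$. The case $t=\bot$ is trivial.

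Otherwise $(M,N)$ is matched and $t=\lambda x_1\dots x_n.yt_1\cdots t_k$, where $t_j$ is an approximant of $M_j$. For $j\le k$, the induction hypothesis gives $\mathcal D\models t_j\sqsubseteq N_j$. For $k<j\le q$, the term $M_j$ is a variable, so $N_j=_{\mathcal B}\mathbf J_TM_j$ for a gap $T\in\mathcal F$. Hence $\mathcal D\models M_j\sqsubseteq N_j$. Therefore, in $\mathcal D$,
$$t=\lambda x_1\dots x_p.\,yt_1\cdots t_kM_{k+1}\cdots M_q\ \sqsubseteq\ \lambda x_1\dots x_p.\,yN_1\cdots N_q=N .$$

For the remaining implications, we first note that
$$L\in\mathcal O(\mathcal F)\iff\mathcal D\models\mathbf I\sqsubseteq L .$$
From left to right, this follows from Theorem 1.1(3) and extensionality. From right to left, (1 ⇒ 2) gives $x\preceq_{\mathcal F}Lx$, and Lemma 2.3 applies.

Now (1 ⇒ 3) follows from closure under contexts. For (3 ⇒ 2), if $M\not\preceq_{\mathcal F}N$, then Theorem 2.7 gives a context with $C[M]\in\mathcal O(\mathcal F)$ and $C[N]\notin\mathcal O(\mathcal F)$. ∎

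We can now answer the first problem of [5].

**Theorem 3.2.** *If $\mathcal D$ is an extensional rgm, then $\mathrm{Th}_\sqsubseteq(\mathcal D)$ and $\mathrm{Th}(\mathcal D)$ satisfy the ω-rule.*

*Proof.* Suppose that $\mathcal D\models MA\sqsubseteq NA$ for all closed $A$. Let $\vec x$ list the free variables of $M$ and $N$, let $v$ be fresh, and put $M'=\lambda v\vec x.Mv$ and $N'=\lambda v\vec x.Nv$. These terms are closed, and $\mathcal D\models M'A\sqsubseteq N'A$ for all closed $A$.

Corollary 2.8(2) gives $M'\preceq_{\mathcal F_{\mathcal D}}N'$, so $\mathcal D\models M'\sqsubseteq N'$ by Theorem 3.1. Hence $\mathcal D\models Mv\sqsubseteq Nv$, and $\mathcal D\models M\sqsubseteq N$ by extensionality. The equational case follows by symmetry. ∎

### 3.2. Non-Extensional Models

A single element that is not an arrow determines the theory, whatever equations hold elsewhere in the model.

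**Theorem 3.3.** *If $\mathcal D$ is a non-extensional rgm, then $\mathrm{Th}_\sqsubseteq(\mathcal D)={\sqsubseteq_{\mathsf r}}$ and $\mathrm{Th}(\mathcal D)=\mathcal B$.*

*Proof.* Fix $\xi\in D$ outside the range of $i$. Since $i$ is injective, each element of $D$ has at most one expression of the form $a_1\to\dots\to a_r\to\xi$.

Put $\theta_0=\xi$ and, for $d\ge1$, $\theta_d=[\xi,\dots,\xi]\to\xi$ with $d$ copies of $\xi$ in the multiset. The elements $[\,]^r\to\xi$ have *level* $0$. For $d\ge1$, the elements $a_1\to\dots\to a_r\to\theta_d$ have *level* $d$. In both cases $r\ge0$ is arbitrary. No element has two different levels.

By Theorem 1.1(1) and Remark 2.2, it is enough to prove the following claim.

*If the nearest bad descendant of $(M,N)$ is at distance $d$, there are $\Gamma,\alpha$ such that $\Gamma\vdash M:\alpha$, $\Gamma\nvdash N:\alpha$, and every member of every multiset $\Gamma(x)$ has level at most $d$.*

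We use induction on $d$. In both cases below we construct an environment $\Delta$ with $\Delta\vdash yM_1\cdots M_k:\theta_d$. We then let $\Gamma$ be $\Delta$ with $x_1,\dots,x_n$ removed, and put
$$\alpha=\Delta(x_1)\to\dots\to\Delta(x_n)\to\theta_d .$$
Thus $\Gamma\vdash M:\alpha$. If also $\Gamma\vdash N:\alpha$, then $N$ is solvable. Provided that $n'\le n$, inverting the abstraction rule gives
$$\Delta'\vdash y'N_1\cdots N_{k'}:\Delta(x_{n'+1})\to\dots\to\Delta(x_n)\to\theta_d, \tag{3}$$
where $\Delta'$ is $\Delta$ with $x_{n'+1},\dots,x_n$ removed. In a derivation of (3), the head variable receives a type
$$b_1\to\dots\to b_{k'}\to\Delta(x_{n'+1})\to\dots\to\Delta(x_n)\to\theta_d \tag{4}$$
belonging to $\Delta'(y')$. The rest of $\Delta'$ is the sum of the environments used to give each $N_l$ the types in $b_l$.

*Case $d=0$.* Take $\Delta=y:[\,[\,]^k\to\xi\,]$, and suppose that $\Gamma\vdash N:\alpha$. Since $\xi$ is not an arrow, $n'\le n$. The type (4) must be the only type in $\Delta$. Hence $y'=y$ and $k=k'+n-n'$. So $(M,N)$ is not bad, a contradiction.

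*Case $d>0$.* Here $(M,N)$ is matched and $n'\le n$, so $q=k$. Choose a child $(M_j,N_j)$ whose nearest bad descendant is at distance $d-1$, and let $\Gamma_0,\beta$ be given for it by the induction hypothesis. Put
$$\gamma=[\,]^{j-1}\to[\beta]\to[\,]^{k-j}\to\theta_d,\qquad\Delta=\Gamma_0+(y:[\gamma]).$$
Suppose that $\Gamma\vdash N:\alpha$. The type (4) has level $d$, so it is $\gamma$. Hence the list $b_1,\dots,b_{k'},\Delta(x_{n'+1}),\dots,\Delta(x_n)$, which has length $k$, has $[\beta]$ in position $j$ and empty multisets elsewhere.

* If $j\le k'$, then $\Delta'=\Delta$, and (3) yields $\Gamma_0\vdash N_j:\beta$.
* If $j=k'+l$ with $l\ge1$, then $\Delta'=y:[\gamma]$, and so $\Gamma_0=x_{n'+l}:[\beta]$. Since $N_j=x_{n'+l}$, we again have $\Gamma_0\vdash N_j:\beta$.

Both conclusions contradict the choice of $\Gamma_0$ and $\beta$. ∎

## 4. Theories Closed under the ω-Rule

Throughout Sections 4.1 and 4.2, $\mathcal T$ is a consistent λ-theory that contains $\mathcal B$ and satisfies the ω-rule, and $\mathcal F=\mathcal F(\mathcal T)$.

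The theory $\mathcal T$ contains $\mathcal B\eta$. Moreover $\mathbf I\ne_{\mathcal T}\Omega$, since otherwise $M=_{\mathcal T}\Omega M=_{\mathcal T}\Omega$ for every $M$. Hence $\mathcal F$ is stable and Corollary 2.8 applies.

### 4.1. Filling Infinitely Many Gaps

The ω-rule allows an effective sequence of equations to be derived from a single equation of $\mathcal T$. The next two lemmas adapt the method of [8].

**Lemma 4.1.** *Let $A,B$ be closed terms with $A\mathbf c_n=_{\mathcal T}B\mathbf c_n$ for all $n$. There are closed terms $A'=_{\mathcal T}B'$ such that $A'\mathbf c_n=_\beta A\mathbf c_n$ and $B'\mathbf c_n=_\beta B\mathbf c_n$ for all $n$.*

*Proof.* Using a fixed point combinator, choose a closed term $\Sigma$ such that, for all $n$,
$$\Sigma\,a\,y\,\mathbf c_n=_\beta\langle\,y\,\Omega^{\sim n}(a\mathbf c_n),\ \Sigma\,a\,y\,\mathbf c_{n+1}\rangle .$$
Put $A^*=\lambda y.\Sigma Ay\mathbf c_0$ and $B^*=\lambda y.\Sigma By\mathbf c_0$.

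Let $P$ be closed. Then $P\Omega^{\sim r}$ is unsolvable for some $r$: if $P$ is solvable, take the number of initial abstractions in its hnf. So $\Sigma AP\mathbf c_r$ and $\Sigma BP\mathbf c_r$ both have the Böhm tree $\langle\bot,\langle\bot,\dots\rangle\rangle$. The first $r$ components of the streams $A^*P$ and $B^*P$ are equal in $\mathcal T$ by hypothesis. Hence $A^*P=_{\mathcal T}B^*P$, and the ω-rule gives $A^*=_{\mathcal T}B^*$.

Let $\pi=\lambda cl.\,c(\lambda t.t\mathbf F)\,l\,\mathbf K$, so that $\pi\mathbf c_n$ extracts the component of index $n$ from a stream. Define $A'=\lambda c.\,\pi c\,(A^*(c\mathbf K\mathbf I))$, and define $B'$ likewise. Then $A'=_{\mathcal T}B'$, and
$$A'\mathbf c_n=_\beta\mathbf c_n\mathbf K\mathbf I\,\Omega^{\sim n}(A\mathbf c_n)=_\beta A\mathbf c_n .$$
The same computation applies to $B'$. ∎

For a compatible pair $(M,N)$, we define a Böhm-like tree $M\vee N$ coinductively. It is $\bot$ if $M$ is unsolvable, and otherwise
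$$M\vee N=\lambda x_1\dots x_p.\,y\,(M_1\vee N_1)\cdots(M_q\vee N_q).$$
By coinduction, $z\vee Q=\mathrm{BT}(Q)$ when $z$ is a variable.

**Lemma 4.2.** *If $M\preceq_{\mathcal F}N$, there is a term $L$ such that $\mathrm{BT}(L)=M\vee N$ and $M=_{\mathcal T}L\sqsubseteq_{\mathsf r}N$.*

*Proof.* If $M$ is unsolvable, take $L=M$. Otherwise fix a computable enumeration $\sigma_0,\sigma_1,\dots$ of the non-$\bot$ positions of $\mathrm{BT}(M)$, with repetitions allowed.

Following the position $\sigma_e$ by child steps, we compute a matched descendant $(P,Q)$ of $(M,N)$. Let $T_e$ be the tree whose immediate subtrees are, in order, the gaps given by the children $(P_j,Q_j)$ with $k<j\le q$. These gaps are in $\mathcal F$, so $T_e\in\mathcal F$ by stability. By Lemma 2.3, an index of $T_e$ is computable from $e$. We can therefore apply Lemma 4.1, and obtain closed terms $H_0=_{\mathcal T}H_1$ with
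$$H_0\mathbf c_e=_\beta\mathbf I,\qquad H_1\mathbf c_e=_\beta\mathbf J_{T_e}\qquad\text{for all }e .$$

Let $s$ be a fresh variable. For each position $\sigma$ of $\mathrm{BT}(M)$, define a Böhm-like tree $W_\sigma$ coinductively. It is $\bot$ if $\sigma$ is labelled $\bot$. If $\sigma$ has label $\lambda x_1\dots x_n.y$ and children $\tau_1,\dots,\tau_k$, then
$$W_\sigma=\lambda x_1\dots x_n.\,s\,\mathbf c_e\,(y\,W_{\tau_1}\cdots W_{\tau_k}),$$
where $e$ is the least index with $\sigma_e=\sigma$. The tree $W_\varepsilon$ has finitely many free variables and its non-$\bot$ part is partial computable. So $W_\varepsilon=\mathrm{BT}(R)$ for some term $R$.

Let $(P,Q)$ be the descendant at $\sigma$, and let $R'$ be any term with Böhm tree $W_\sigma$. We show by coinduction that
$$\mathrm{BT}(R'\{H_0/s\})=\mathrm{BT}(P),\qquad\mathrm{BT}(R'\{H_1/s\})=P\vee Q .$$
If $P$ is unsolvable, all four trees are $\bot$. Otherwise
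$$R'=_\beta\lambda x_1\dots x_n.\,s\,\mathbf c_e\,(yR_1\cdots R_k),\qquad\mathrm{BT}(R_j)=W_{\tau_j}.$$
Substituting $H_0$ replaces $s\mathbf c_e$ by $\mathbf I$, which produces the root of $\mathrm{BT}(P)$. Substituting $H_1$ replaces it by $\mathbf J_{T_e}$. By (1) and Lemma 2.3, this gives
$$R'\{H_1/s\}=_{\mathcal B}\lambda x_1\dots x_p.\,y\,R_1\{H_1/s\}\cdots R_k\{H_1/s\}\,Q_{k+1}\cdots Q_q ,$$
where $\mathrm{BT}(Q_j)=P_j\vee Q_j$ for $j>k$. In both cases the coinductive hypothesis applies to $R_1,\dots,R_k$.

Put $L=R\{H_1/s\}$. Then $\mathrm{BT}(L)=M\vee N$ and $M=_{\mathcal B}R\{H_0/s\}=_{\mathcal T}L$.

Every descendant of $(L,N)$ has the form $(L',Q)$, where $\mathrm{BT}(L')=P\vee Q$ for a descendant $(P,Q)$ of $(M,N)$. If $L'$ is solvable, then $(L',Q)$ is matched and $L'$ has $p\ge n'$ initial abstractions. So no descendant is bad, and $L\sqsubseteq_{\mathsf r}N$ by Remark 2.2. ∎

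**Proposition 4.3.** *$M=_{\mathcal T}N$ if and only if $M\preceq_{\mathcal F}N$ and $N\preceq_{\mathcal F}M$.*

*Proof.* The forward implication is Corollary 2.8. Conversely, if $(M,N)$ and $(N,M)$ are both compatible, then each descendant is either matched or has two unsolvable components. Thus $M\vee N=N\vee M$. By Lemma 4.2, $M$ and $N$ are equal in $\mathcal T$ to terms with this common Böhm tree. ∎

### 4.2. From Trees to Paths

We have shown that $\mathcal F$ determines $\mathcal T$. We now show that $\mathcal F$ is in turn determined by a set of paths. Transitivity of $\mathcal T$ supplies the closure property that we need.

**Lemma 4.4.** *Let $S\in\mathcal F$ and let $T$ be recursive. If $T|\sigma\in\mathcal F$ for every $\sigma\in T\setminus S$, then $T\in\mathcal F$.*

*Proof.* In this proof, let the subtree at a position outside a tree be trivial. By (1), the descendants of $(\mathbf J_Sx,\mathbf J_Tx)$ are, up to $\mathcal B$, the pairs $(\mathbf J_{S|\sigma}z,\mathbf J_{T|\sigma}z)$ with $\sigma\in S\cup T$. All of them are matched.

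A gap of $(\mathbf J_Sx,\mathbf J_Tx)$ is a tree $T|\sigma$ with $S|\sigma$ trivial. The children of such a $\sigma$ in $T$ lie outside $S$, so $T|\sigma\in\mathcal F$ by the hypothesis and stability. A gap of $(\mathbf J_Tx,\mathbf J_Sx)$ has the form $S|\sigma$, so it also belongs to $\mathcal F$.

Proposition 4.3 now gives $\mathbf J_Tx=_{\mathcal T}\mathbf J_Sx=_{\mathcal T}x$. Hence $T\in\mathcal F$. ∎

**Proposition 4.5.** *The set $U=\bigcup_{S\in\mathcal F}\Pi(S)$ is a region, and $\mathcal F=\{T\text{ recursive}:\Pi(T)\subseteq U\}$.*

*Proof.* Let $f\in\Pi(S)$ with $S\in\mathcal F$. Then $f^+$ is a path of $S|f(0)$. For any $n$, the sequence $n{\cdot}f$ is a path of the tree whose immediate subtrees are $n$ trivial trees followed by $S$. Both trees belong to $\mathcal F$ by stability. So $U$ is invariant, and hence a region.

Clearly $T\in\mathcal F$ implies $\Pi(T)\subseteq U$. Suppose that $T$ is recursive and $T\notin\mathcal F$. The family $\mathcal F$ is countable and non-empty, so we may list it, not necessarily effectively, as $S_0,S_1,\dots$. We construct a strictly increasing chain of nodes $\sigma_0=\varepsilon,\sigma_1,\dots$ of $T$ such that
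$$T|\sigma_n\notin\mathcal F\qquad\text{and}\qquad\sigma_{n+1}\notin S_n .$$
Suppose that $\sigma_n$ has been chosen.

* If $\sigma_n\notin S_n$, stability gives a child $\sigma_{n+1}$ of $\sigma_n$ with $T|\sigma_{n+1}\notin\mathcal F$. This child is also outside $S_n$.
* If $\sigma_n\in S_n$, apply Lemma 4.4 to $S_n|\sigma_n\in\mathcal F$ and $T|\sigma_n\notin\mathcal F$. It gives a node $\tau\in(T|\sigma_n)\setminus(S_n|\sigma_n)$ with $T|\sigma_n\tau\notin\mathcal F$. Necessarily $\tau\ne\varepsilon$, and we put $\sigma_{n+1}=\sigma_n\tau$.

The union of this chain is a path of $T$ that belongs to no $\Pi(S_n)$. Hence $\Pi(T)\not\subseteq U$. ∎

### 4.3. Building Models with Prescribed Paths

**Proposition 4.6.** *For every invariant $X\subseteq\mathbb N^{\mathbb N}$ there is an extensional rgm $\mathcal D$ with $X_{\mathcal D}=X$. If $X$ is countable, so is $\mathcal D$.*

*Proof.* Let $A=\{\star\}\cup\{\alpha_f:f\in X\}$ be a set of distinct atoms, none of which is a pair. Define a partial map $j$ from $\mathcal M_{\mathrm f}(A)\times A$ to $A$ by
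$$j([\,],\star)=\star,\qquad j([\alpha_g],\star)=\alpha_{0\cdot g},\qquad j([\,],\alpha_{n\cdot g})=\alpha_{(n+1)\cdot g}\qquad(g\in X,\ n\in\mathbb N).$$
Since $X$ is invariant, $j$ is well defined and is a bijection from its domain onto $A$.

Let $\mathcal D$ be the free completion of $(A,j)$, as in [5, §3.3]. That is, $D=\bigcup_rA_r$, where
$$A_0=A,\qquad A_{r+1}=A\cup\big((\mathcal M_{\mathrm f}(A_r)\times A_r)\setminus\mathrm{dom}(j)\big).$$
The map $i$ agrees with $j$ on $\mathrm{dom}(j)$ and is the identity elsewhere. It is bijective, and $D$ is countable if $X$ is.

The element $\star=[\,]\to\star$ follows no path. We have
$$\alpha_f=[\,]^{f(0)}\to[\alpha_{f^+}]\to\star ,$$
so $\alpha_f$ follows $f$. If $\alpha_f$ follows $g$, then $g(0)=f(0)$ and $\alpha_{f^+}$ follows $g^+$. Iterating, we get $g=f$. Thus the paths followed by atoms are exactly those of $X$.

We show by induction on $r$ that the elements of $A_r$ follow only paths in $X$. Let $a\to\beta\in A_{r+1}\setminus A$, so that $\beta$ and the members of $a$ lie in $A_r$. If $a\to\beta$ follows $0{\cdot}g$, then a member of $a$ follows $g$. If it follows $(n+1){\cdot}g$, then $\beta$ follows $n{\cdot}g$. In both cases we conclude by the induction hypothesis and the invariance of $X$. ∎

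## 5. Characterizing the Relational Graph Theories

We now combine the results of Sections 3 and 4. For a region $U$, put
$$\mathcal F_U=\{T\text{ recursive}:\Pi(T)\subseteq U\}.$$
Let $\sqsubseteq_U$ be the relation $\preceq_{\mathcal F_U}$, and let $\mathcal H^U$ be its intersection with its converse.

### 5.1. The Main Theorems

**Theorem 5.1 (Full Abstraction).** *Let $U$ be a region. The relation $\sqsubseteq_U$ is the observational preorder with observables $\mathcal O(\mathcal F_U)$, and it is induced by a countable extensional rgm. For every rgm $\mathcal D$, the following are equivalent:*

1. *$\mathcal D$ is extensional and $\mathcal F_{\mathcal D}=\mathcal F_U$;*
2. $\mathrm{Th}_\sqsubseteq(\mathcal D)={\sqsubseteq_U}$;
3. $\mathrm{Th}(\mathcal D)=\mathcal H^U$.

*Moreover, for every region $U'$,*
$$U\subseteq U'\iff{\sqsubseteq_U}\subseteq{\sqsubseteq_{U'}}\iff\mathcal H^U\subseteq\mathcal H^{U'}.$$

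*Proof.* For each recursive $T\notin\mathcal F_U$, choose a path in $\Pi(T)\setminus U$. Let $X$ be the least invariant set containing these paths. It is countable and disjoint from $U$. Proposition 4.6 then gives a countable extensional rgm $\mathcal D_U$ with $\mathcal F_{\mathcal D_U}=\mathcal F_U$. Theorem 3.1 yields the first assertion and (1 ⇒ 2). The implication (2 ⇒ 3) is immediate.

Since $\mathbf J_T\sqsubseteq_{\mathsf r}\mathbf I$, Theorem 1.1 shows that an extensional rgm $\mathcal D$ satisfies $\mathbf I=\mathbf J_T$ exactly when $T\in\mathcal F_{\mathcal D}$. Applied to $\mathcal D_U$, this gives
$$\mathbf I=_{\mathcal H^U}\mathbf J_T\iff T\in\mathcal F_U. \tag{5}$$
If $\mathrm{Th}(\mathcal D)=\mathcal H^U$, then $\mathcal D$ validates η-conversion and is therefore extensional. By (5), $\mathcal F_{\mathcal D}=\mathcal F_U$. This proves (3 ⇒ 1).

In the last assertion, the implications from left to right are clear. If $\mathcal H^U\subseteq\mathcal H^{U'}$, then $\mathcal F_U\subseteq\mathcal F_{U'}$ by (5). Hence $U=\bigcup_{T\in\mathcal F_U}\Pi(T)\subseteq U'$. ∎

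For $U=\emptyset$, condition 1 says that $\mathcal D$ is extensional and λ-König, by König's lemma. The largest region is the union of all the sets $\Pi(T)$, namely the set of recursively bounded functions. For this region, condition 1 says that $\mathcal D$ is extensional and hyperimmune. By [5, §§6–7], the corresponding theories are $\mathcal H^+$ and $\mathcal H^*$. Every $\mathcal H^U$ lies between them.

**Theorem 5.2 (Classification).** *For a λ-theory $\mathcal T$, the following are equivalent:*

1. *$\mathcal T=\mathrm{Th}(\mathcal D)$ for some extensional rgm $\mathcal D$;*
2. *$\mathcal T$ is consistent, contains $\mathcal B$ and satisfies the ω-rule;*
3. *$\mathcal T=\mathcal H^U$ for a region $U$, which is then unique.*

*The same equivalences hold for inequational theories, with $\mathrm{Th}_\sqsubseteq(\mathcal D)$, $\sqsubseteq_{\mathsf r}$ and $\sqsubseteq_U$ in place of $\mathrm{Th}(\mathcal D)$, $\mathcal B$ and $\mathcal H^U$. The only other λ-theory induced by an rgm is $\mathcal B$, and the only other inequational theory is $\sqsubseteq_{\mathsf r}$.*

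*Proof.* In both versions, (1 ⇒ 2) follows from Theorems 1.1 and 3.2, while (3 ⇒ 1) and uniqueness follow from Theorem 5.1. The last assertion is Theorem 3.3. For λ-theories, (2 ⇒ 3) follows from Propositions 4.3 and 4.5.

It remains to prove (2 ⇒ 3) for an inequational theory $\mathcal T$. The associated equivalence $\mathcal T^=$ is a consistent λ-theory that contains $\mathcal B$ and satisfies the ω-rule. By Proposition 4.5, $\mathcal F(\mathcal T^=)=\mathcal F_U$ for some region $U$.

Since $\mathbf J_T\sqsubseteq_{\mathsf r}\mathbf I$, we have $\mathcal F(\mathcal T)=\mathcal F(\mathcal T^=)$. Since $\Omega\sqsubseteq_{\mathsf r}\mathbf I$ and $\mathcal T^=$ does not equate $\mathbf I$ with $\Omega$, we have $\mathbf I\not\sqsubseteq_{\mathcal T}\Omega$. So $\mathcal T\subseteq{\sqsubseteq_U}$ by Corollary 2.8.

Conversely, let $M\sqsubseteq_UN$. Lemma 4.2, applied to $\mathcal T^=$, gives a term $L$ with $M=_{\mathcal T^=}L\sqsubseteq_{\mathsf r}N$. Hence $M\sqsubseteq_{\mathcal T}N$. ∎

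### 5.2. Consequences

**Corollary 5.3 (Completeness).** *Let $E$ be any set of equations. An equation belongs to the least λ-theory that contains $\mathcal B\cup E$ and satisfies the ω-rule if and only if it holds in every extensional rgm satisfying $E$.*

*Proof.* By Theorem 5.2, this least theory is contained in the theory of every such model. If it is consistent, it is itself the theory of such a model. If it is inconsistent, it contains every equation. ∎

**Corollary 5.4.** *Ordered by inclusion, the λ-theories of extensional rgm's form a complete lattice in which finite meets distribute over arbitrary joins. This lattice contains a copy of the powerset of $\mathbb N$, and has cardinality $2^{\aleph_0}$.*

*Proof.* By Theorems 5.1 and 5.2, this poset is isomorphic to the poset of regions. Regions are closed under arbitrary unions. They are closed under binary intersections because $\Pi(S)\cap\Pi(T)=\Pi(S\cap T)$. This proves the first assertion.

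Every recursive $f$ is the only path of a recursive tree: give its prefix of length $n$ exactly $f(n)+1$ children, and make all other nodes leaves. For $Y\subseteq\mathbb N$, let $U_Y$ be the set of eventually constant sequences whose limit belongs to $Y$. This set is invariant and consists of recursive functions, so it is a region. The map $Y\mapsto U_Y$ is an order embedding. The upper bound on cardinality holds because there are only countably many terms. ∎

The next result completes the answer to the second problem of [5].

**Corollary 5.5.** *There are $2^{\aleph_0}$ λ-theories between $\mathcal H^+$ and $\mathcal H^*$ that fail the ω-rule and are not induced by any rgm.*

*Proof.* Let $T^n$ be the tree just constructed for the constant sequence with value $n$. For each $Y\subseteq\mathbb N$ containing all even numbers, put
$$\mathcal T_Y=\bigcup\{\mathcal H^{U_Z}:Z\subseteq Y\text{ finite}\}.$$
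This union is directed, so $\mathcal T_Y$ is a λ-theory between $\mathcal H^+$ and $\mathcal H^*$. By (5), it equates $\mathbf I$ with $\mathbf J_{T^n}$ exactly when $n\in Y$. Hence the theories $\mathcal T_Y$ are pairwise distinct.

Suppose that $\mathcal T_Y$ satisfies the ω-rule. Lemma 4.1 gives closed terms $A'=_{\mathcal T_Y}B'$ with $A'\mathbf c_n=_\beta\mathbf I$ and $B'\mathbf c_n=_\beta\mathbf J_{T^{2n}}$ for all $n$. The equation $A'=B'$ holds in $\mathcal H^{U_Z}$ for some finite $Z$. By (5), $Z$ contains every even number, which is impossible.

So $\mathcal T_Y$ fails the ω-rule. It also differs from $\mathcal B$, since it contains η-conversion. By Theorem 5.2, no rgm induces it. ∎

### 5.3. Other Relational Models

An rgm is a particular reflexive object $(D,\mathrm{App},\mathrm{Abs})$ in the category $\mathbf{MRel}$ of [7]. Its morphisms are
$$\mathrm{Abs}=\{([(a,\alpha)],\,a\to\alpha)\},\qquad\mathrm{App}=\{([a\to\alpha],\,(a,\alpha))\},$$
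where $a$ ranges over $\mathcal M_{\mathrm f}(D)$ and $\alpha$ over $D$.

A reflexive object validates η-conversion exactly when $\mathrm{Abs}\circ\mathrm{App}$ is the identity, and every non-empty such object is an extensional rgm [5, §3.2]. Theorem 5.2 therefore describes all the consistent extensional theories of the relational semantics. In the non-extensional case, by contrast, the restriction to graph models cannot be dropped.

**Proposition 5.6.** *There is a reflexive object in $\mathbf{MRel}$ whose λ-theory is not extensional and differs from $\mathcal B$.*

*Proof.* Start from the rgm freely generated by one atom $\xi$, so that $\xi$ is its only element that is not an arrow. Keep $\mathrm{Abs}$, and add to $\mathrm{App}$ all the pairs $([\xi],(a,\alpha))$. Since $\mathrm{Abs}$ never produces $\xi$, the composite $\mathrm{App}\circ\mathrm{Abs}$ is still the identity. The only change to the type system is that, in the application rule, a function of type $\xi$ may be used as though it had any arrow type.

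Now $x:a\vdash\lambda y.xy:\beta$ holds exactly when $\beta$ is an arrow and $a$ is $[\beta]$ or $[\xi]$. Since $x:[\xi]\vdash x:\xi$, the theory is not extensional.

Consider the judgments $x:a\vdash xx:\alpha$ and $x:a\vdash x(\lambda y.xy):\alpha$. If $\xi\in a$, both are derivable: use one copy of $\xi$ for the head, and each remaining member of $a$ for one typing of the argument. If $\xi\notin a$, each is derivable exactly when $a=[b\to\alpha]+b$ for some multiset $b$. So the model equates $xx$ with $x(\lambda y.xy)$, although their Böhm trees differ. ∎

## 6. Conclusions

The λ-theories of relational graph models are $\mathcal B$ and its consistent extensions closed under the ω-rule. Each of the latter is an observational theory $\mathcal H^U$. Whether an extensional model is fully abstract for $\mathcal H^U$ depends only on the recursive trees for which it has witnesses. In particular, the λ-theory of an rgm determines its inequational theory. We leave open two questions about other classes of models.

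**Problem 1.** Which λ-theories are induced by the non-extensional reflexive objects of $\mathbf{MRel}$ that are not graph models?

**Problem 2.** Is every $\mathcal H^U$ induced by a model in Scott's continuous semantics?
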